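\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bg}{\mathbf g}
\newcommand{\bw}{\mathbf w}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfx}{\mathsf x}
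\newcommand{\sfF}{\mathsf F}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Overlaps of Bethe vectors via iHopf algebras]{Overlaps of Bethe vectors with integrable matrix product states via $\mathrm i$Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integrable matrix product state is the trace of an intertwiner for a twisted Yangian or an affine iquantum group. Its overlap with an on-shell Bethe vector is expected to be a Gaudin determinant times a simple prefactor. Gombor proved such a formula for rational $\mathfrak{gl}_N$ spin chains and conjectured it for orthogonal and symplectic ones. We prove the overlap formula for every simple Lie algebra and every quasi-split symmetric pair, for rational and trigonometric chains with arbitrary finite-dimensional quantum and bond spaces. Bethe roots fixed by the reflection are allowed. The proof rests on the iHopf algebra description of the Drinfeld currents, whose contraction term becomes the prefactor.
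\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\U$ be the Yangian or the quantum loop algebra of a simple Lie algebra $\fg$. A spin chain is a finite-dimensional $\U$-module $V$, and the Bethe ansatz produces vectors $\bw(t)\in V$ indexed by solutions $t$ of the Bethe equations.

A quantum symmetric pair $\Ui\subset\U$ singles out a class of linear forms on $V$. Given a finite-dimensional $\Ui$-module $M$ and a homomorphism of $\Ui$-modules $\Phi:M\otimes V\to M$, put
\[
\langle\Phi\mid y\rangle=\Tr_M\Phi(-\otimes y),\qquad y\in V.
\]
If $V=V_1\otimes\dots\otimes V_L$ and $\Phi$ is a composite of maps $M\otimes V_k\to M$, this is the trace of a product of $L$ matrices. We call $\langle\Phi|$ an \emph{integrable matrix product state} (MPS) with bond space $M$. In $R$-matrix language the intertwining property is the $KT$-relation of \cite{GP21,Go25}, and examples come from solutions of the reflection equation.

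The overlaps $\langle\Phi\mid\bw(t)\rangle$ govern quantum quenches \cite{PPV17} and one-point functions in defect conformal field theory \cite{dLKZ15}. Beginning with the N\'eel state \cite{BDWC14}, they have been found to follow one pattern. They vanish unless $t$ is invariant under a reflection. If the roots form reflected pairs, the Gaudin determinant factors as $\det G=\det G^+\det G^-$, and the normalized overlap has the form
\begin{equation}\label{eq:conj}
\Big(\sum_\ell\beta_\ell\prod_{\text{pairs}}F_\ell(t_a)\Big)\sqrt{\det G^+/\det G^-}.
\end{equation}

For two-site states of the XXZ chain this was conjectured in \cite{Po18} and derived in \cite{JP20}. Gombor \cite{Go24} proposed \eqref{eq:conj} for all integrable MPS of rational $\mathfrak{gl}_N$, $\mathfrak{so}_N$ and $\mathfrak{sp}_N$ chains. In \cite{Go25} he proved it for $\mathfrak{gl}_N$, under invertibility conditions on the $K$-matrix; see also \cite{Go23,Go26}. That proof uses explicit recursions for the nested Bethe vectors of $\mathfrak{gl}_N$. For $\mathfrak{so}_N$ and $\mathfrak{sp}_N$, the paper \cite{Go25} assumes that such a formula exists and infers its ingredients from subalgebras and low rank isomorphisms. We know of no general proof in these types, and of no general formula for exceptional types or for trigonometric chains of higher rank.

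\subsection{Goal}

We prove the overlap formula by a single argument for all simple $\fg$, for rational and trigonometric chains, and for all quasi-split pairs. In the trigonometric case the diagram involution fixes the affine node. The orthogonal and symplectic pairs covered are $(\mathfrak{so}_{k+l},\mathfrak{so}_k\oplus\mathfrak{so}_l)$ with $|k-l|\le2$ and $(\mathfrak{sp}_{2n},\mathfrak{gl}_n)$.

We use the idea of M.~Lu and Pan \cite{LP26}. An affine iquantum group is a Borel subalgebra with its product deformed by the Hopf pairing, that is, an iHopf algebra \cite{CLPRW25} (compare the star products of \cite{KY20}). Lu and Pan showed that its Drinfeld currents $\sfb_i(u)$, $\Theta_i(u)$ are then the currents of the Borel subalgebra.

This has two consequences for us. First, the coproduct of $\Theta_i(u)$ involves only the Drinfeld Borel subalgebra of $\U$ in its second factor. Overlaps can therefore be computed from eigenvectors of $\Theta$, and no formula for Bethe vectors is needed. Second, the deformed product of two currents contains a contraction term, supported at reflected points and proportional to $\Theta_i$. This term produces both the pairing of Bethe roots and the prefactor. For twisted Yangians we take the corresponding input from \cite{Lu25,HL26}.

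\subsection{Main results}

\subsubsection{Off-shell overlaps}

Let $\tau$ be the diagram involution. Put $\bar u=-u$ in the rational case and $\bar u=u^{-1}$ in the trigonometric case. Let $v\in V$ be a singular vector of $\ell$-weight $\lambda$, and put $\beta=\Phi(-\otimes v)$. The Bethe roots $t_a$, $a\in N=\{1,\dots,n\}$, carry colours $i_a$. The scalars $f(C,B)$, $\lambda(C)$ and the open set $\Omega$ of nonsingular configurations are defined in \S\ref{subsec:aux}.

\begin{mainthm}[Theorem \ref{thm:sum}]\label{thm:A}
There are $\End(M)$-valued rational functions $Z(A)$ and $Z^\vee(A)$, $A\subset N$, independent of $V$ and $\Phi$, such that
\[
\Phi(-\otimes\bw(t))=\sum_{N=B\sqcup C}f(C,B)\,\lambda(C)\,Z(B)\,\beta\,Z^\vee(C).
\]
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:poles}]\label{thm:B}
On $\Omega$, away from the poles of the $\sfb_{i_a}(t_a)$, the function $Z(A)$ has at most simple poles. They lie on the hypersurfaces $t_b=\bar t_a$ with $p=\{a<b\}\subset A$ and $i_b=\tau i_a$, and
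\[
\Res_{t_b=\bar t_a}Z(A)=-f(p,A\setminus p)\,Z(A\setminus p)\,\Theta_{i_a}(t_a).
\]
\end{mainthm}

\subsubsection{On-shell overlaps}

Call $t$ \emph{symmetric} if the set of pairs $(i_a,t_a)$ is stable under $(i,s)\mapsto(\tau i,\bar s)$. Then $N$ is a union of orbits $p_1,\dots,p_k$ of size one or two, which we arrange as consecutive intervals. Put
\begin{equation}\label{eq:F}
\sfF_p=\Theta_{i_a}(t_a)\ \text{ if }p=\{a<b\},\qquad
\sfF_p=-\Res_{u=t_a}\sfb_{i_a}(u)\ \text{ if }p=\{a\}.
\end{equation}
A solution is \emph{admissible} if it avoids repeated roots, exact strings and the poles attached to $v$ and $M$; see Definition \ref{def:adm}.

\begin{mainthm}[Theorem \ref{thm:main}]\label{thm:C}
Let $t$ be an admissible solution of the Bethe equations. Then $\langle\Phi\mid\bw(t)\rangle=0$ unless $t$ is symmetric and $\lambda_i(u)\lambda_{\tau i}(\bar u)=1$ for all $i$. In that case
\[
\langle\Phi\mid\bw(t)\rangle=\Tr_M\big(\beta\,\sfF_{p_k}\cdots\sfF_{p_1}\big)\,\det G^+ .
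\]
\end{mainthm}

This is \eqref{eq:conj} before division by Gaudin's expression for the norm; see Corollary \ref{cor:char} and Remark \ref{rem:norm}. The vanishing statement needs no simplicity assumption on the spectrum of the transfer matrices, in contrast with \cite[\S3.4]{Go25}.

The passage from a sum formula to a determinant follows the outline of \cite{JP20,GP21,Go25}, which goes back to Korepin \cite{Ko82}. For rational $\mathfrak{gl}_N$ chains, Theorems \ref{thm:A}--\ref{thm:C} have counterparts in \cite{Go25}. Our operators come from the Drinfeld presentation, and we do not carry out their translation into the $K$-matrix entries used there.

\subsection{Organization}

Section \ref{sec:alg} sets up common notation for the two cases and computes the coproducts of the currents. Section \ref{sec:off} proves Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:on} proves Theorem \ref{thm:C}.

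\subsection{Perspectives}

The proposal in \cite{Go24,Go25} also extends to pairs that are not quasi-split. We do not prove that part of it. Our argument would require a parabolic version of the currents $\Theta_i(u)$. Singular solutions of the Bethe equations are not treated either.

\section{Yangians, quantum loop algebras and iquantum groups}\label{sec:alg}

In this section we collect the properties of the currents used later. All modules are finite-dimensional over $\C$.

\subsection{Notation}

Let $\alpha_i$ ($i\in I$) be the simple roots of $\fg$, with $d_i=(\alpha_i,\alpha_i)/2\in\{1,2,3\}$. Let $\tau$ be a diagram automorphism with $\tau^2=\id$. We treat two cases together.
\begin{itemize}
\item[(R)] $\Gamma=\C$ and $\bar u=-u$. Series are in $u^{-1}$, and residues are taken against $du$. We put $\sfd_{ij}(u,t)=u-t-\frac12(\alpha_i,\alpha_j)$.
\item[(T)] $\Gamma=\C^\times$ and $\bar u=u^{-1}$. Series are in $u$, and residues are taken against $du/u$. We fix a transcendental $q\in\C$ and put $\nu_i=q^{d_i}-q^{-d_i}$ and $\sfd_{ij}(u,t)=u-q^{(\alpha_i,\alpha_j)}t$.
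\end{itemize}
The functions $g_{ij}(u,t)=-\sfd_{ij}(t,u)/\sfd_{ij}(u,t)$ satisfy
\begin{equation}\label{eq:g}
g_{ij}(u,t)^{-1}=g_{ji}(t,u)=g_{ij}(\bar u,\bar t).
\end{equation}

An \emph{$\ell$-weight} is a tuple $\mu=(\mu_i(u))_{i\in I}$ of rational functions. In case (R) we require $\mu_i(\infty)=1$. In case (T) we require regularity at $0,\infty$ and $\mu_i(0)\mu_i(\infty)=1$. Put $\widetilde\mu_i(u)=\mu_i(u)\mu_{\tau i}(\bar u)$. For $s\in\Gamma$ let
\[
\bg_{i,s}=(g_{ki}(u,s))_{k\in I},\qquad \ba_{i,s}=\widetilde{\bg}_{i,s}^{\,-1}=\bg_{\tau i,\bar s}\,\bg_{i,s}^{-1}.
\]
The $\bg_{i,s}$ are the simple $\ell$-roots of \cite{FR99}. They are multiplicatively independent, since the quantum Cartan matrix is nondegenerate.

\subsection{The algebra $\U$}

In case (R), $\U$ is the Yangian with generators $\xi_{i,r},x^\pm_{i,r}$ and coproduct as in \cite[\S2.2]{Lu25}. Put $K_i=1$ and
\[
\phi_i(u)=1+\sum_{r\ge0}\xi_{i,r}u^{-r-1},\qquad \sfx_i(u)=\sum_{r\ge0}x^-_{i,r}u^{-r-1}.
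\]
In case (T), $\U$ is the quantum loop algebra in the conventions of \cite[\S2.3]{LP26}, with $K_i'=K_i^{-1}$ and $C=C'=1$. We write $x^\pm_{i,r}$ for its generators $X^\pm_{i,r}$ and put
\[
\phi_i(u)=K_i^{-1}\psi_i^-(u^{-1}),\qquad \phi_i(\bar u)=K_i\psi_i^+(u),\qquad \sfx_i(u)=\nu_i\sum_{r\ge0}x^-_{i,-r}u^r .
\]
On a $\U$-module the first two series come from one rational function $\phi_i$, which explains the notation.

Let $E_i=x^+_{i,0}$. The \emph{Drinfeld Borel subalgebra} $\B$ is generated by the $E_i$ and the coefficients of $\phi_i(u)$ and $\phi_i(\bar u)$. It contains all $x^+_{i,r}$. Both $\U$ and $\B$ are graded by the root lattice of $\fg$. The subscripts $>0$ and $\ge0$ refer to this grading and the dominance order. We have
\begin{gather}
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad [E_i,\sfx_j(u)]=\delta_{ij}(\phi_i(u)-K_i),\label{eq:E}\\
\begin{aligned}
\Delta(\phi_i(u))&\in\phi_i(u)\otimes\phi_i(u)+\U\otimes\B_{>0},\\
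\Delta(\sfx_i(u))&\in1\otimes\sfx_i(u)+\sfx_i(u)\otimes\phi_i(u)+\U\otimes\U_{>0},
\end{aligned}\label{eq:cop}
\end{gather}
coefficientwise, and likewise for $\phi_i(\bar u)$. See \cite[Proposition 2.9]{GW23} for (R) and \cite{Da98} for (T). In particular $\Delta(\B)\subset\U\otimes\B$.

We also use the following standard consequence of the relation between $\phi_k(u)$ and $x^+_{i,r}$; cf.\ \cite{MY14}.
\begin{itemize}
\item[(S)] On a $\B$-module, $E_i$ maps the generalized $\phi$-eigenspace with eigenvalue $\mu$ into the sum of those with eigenvalues $\mu\,\bg_{i,s}$, $s\in\Gamma$.
\end{itemize}
Indeed, the span of the operators $x^+_{i,r}$ is a finite-dimensional quotient of $\C[\Gamma]$, on which conjugation by $\phi_k(u)$ acts as multiplication by $g_{ki}(u,\cdot)$.

\subsection{Affine iquantum groups via iHopf algebras}

Consider case (T). Let $H$ be the Borel subalgebra of the affine quantum group in the Serre presentation. It has generators $\theta_i,k_i^{\pm1}$ ($i\in I\cup\{0\}$) and a Hopf pairing $\varphi$. Put $\tau0=0$. There are homomorphisms $H\to\U$, $x\mapsto x^\pm$, with $\theta_i^+=E_i$, $\theta_i^-=F_i$ and $k_i^\pm=K_i^{\pm1}$.

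The iHopf algebra is the space $H$ with the product
\[
x*y=\sum\varphi(\tau y_{(2)},x_{(1)})\,x_{(2)}y_{(1)}.
\]
By \cite{CLPRW25}, it has a homomorphism $x\mapsto\hat x$ to $\U$ with
\[
\hat\theta_i=F_i+\varsigma_iE_{\tau i}K_i^{-1},\qquad \hat k_i=\varsigma_iK_{\tau i}K_i^{-1},
\]
where $\varsigma_i=\varsigma_{\tau i}$ are nonzero parameters. Its image is the iquantum group $\Ui$. We choose $\varsigma_0$ so that the central element $\mathcal C$ of \cite{LP26} maps to $1$. This amounts to rescaling the spectral parameter.

\begin{lemma}\label{lem:iHopf}
For $x\in H$ we have $\Delta(\hat x)=\sum\hat x_{(2)}\otimes(\tau x_{(3)})^+\,x_{(1)}^-$.
\end{lemma}

\begin{proof}
By \cite[\S\S3.1--3.2]{LP26}, $\U$ is a quotient of a Hopf algebra on the space $H\otimes H$ in which
\begin{gather*}
x^+y^-=\sum\varphi(x_{(1)},y_{(2)})\,x_{(2)}\otimes y_{(1)},\qquad
\hat x=\sum\chi(x_{(2)})\,\tau x_{(3)}\otimes x_{(1)},\\
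\Delta(x\otimes y)=\sum\varphi(x_{(2)},y_{(2)})\,(x_{(1)}\otimes y_{(3)})\otimes(x_{(3)}\otimes y_{(1)}),
\end{gather*}
for a certain linear form $\chi$. The last two formulas give
\[
\Delta(\hat x)=\sum\varphi(\tau x_{(4)},x_{(2)})\,\hat x_{(3)}\otimes(\tau x_{(5)}\otimes x_{(1)}).
\]
Now use the first formula.
\end{proof}

For $r\ge0$ let $\theta_{i,r},\psi_{i,r}\in H$ be the root vectors with images $x^\pm_{i,\pm r}$ and $\psi^\pm_{i,\pm r}$ under $x\mapsto x^\pm$. By \cite[Theorem A]{LP26}, the Drinfeld generators $B_{i,r}$ ($r\in\mathbb Z$) of $\Ui$ satisfy $B_{i,r}=\hat\theta_{i,r}$ for $r\ge0$, and the imaginary Drinfeld generators are the $\hat\psi_{i,r}$. We put
\[
\sfb_i(u)=\nu_i\sum_{r\ge0}B_{i,r}u^r,\qquad \Theta_i(u)=\nu_i\,\hat k_i\sum_{r\ge0}\hat\psi_{i,r}u^r .
\]

\subsection{Twisted Yangians}

In case (R), let $\Ui$ be the twisted Yangian of $(\fg,\tau)$ in the Drinfeld presentation \cite{LWZ25,LZ26}, with currents $h_i(u)=1+\sum h_{i,r}u^{-r-1}$ and $b_i(u)=\sum b_{i,r}u^{-r-1}$. It is a right coideal subalgebra of $\U$ with $b_{i,0}=x^+_{i,0}-x^-_{\tau i,0}$. Moreover $b_i(u)\equiv\sfx_{\tau i}(-u)$ modulo $\U_{>0}$, and modulo $\Ui\otimes\U_{>0}$ we have
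\begin{equation}\label{eq:HL}
\begin{aligned}
\Delta(h_i(u))&\equiv h_i(u)\otimes\phi_i(u)\phi_{\tau i}(-u),\\
\Delta(b_i(u))&\equiv b_i(u)\otimes\phi_{\tau i}(-u)+1\otimes b_i(u).
\end{aligned}
\end{equation}
These results are \cite[Theorems B and C]{Lu25} for $\tau=\id$, and are proved in \cite{HL26} for $\tau\ne\id$ and for type $G_2$. We put
\[
\sfb_i(u)=b_{\tau i}(-u),\qquad \Theta_i(u)=\frac{4u}{4u-(\alpha_i,\alpha_{\tau i})}\,h_{\tau i}(-u).
\]

\subsection{Coproducts of the currents}

\begin{proposition}\label{prop:coaction}
In both cases,
\begin{align}
\Delta(\Theta_i(u))&\in\Theta_i(u)\otimes\phi_i(u)\phi_{\tau i}(\bar u)+\Ui\otimes\B_{>0},\label{eq:DTheta}\\
\Delta(\sfb_i(u))&\in1\otimes\sfx_i(u)+\sfb_i(u)\otimes\phi_i(u)+\Ui\otimes\U_{>0}.\label{eq:Db}
\end{align}
\end{proposition}

\begin{proof}
\emph{Case} (T). The term of weight zero in \eqref{eq:DTheta} is given by \cite[Theorem B]{LP26}. We check that the second factors lie in $\B$. By Damiani's formulas (\cite{Da98}, recalled in \cite[\S3.3]{LP26}), $\Delta(\psi_{i,r})\in H_-\otimes H_+$, where $H_\pm=\{x\mid x^\pm\in\B\}$. Coassociativity gives $\Delta^{(2)}(\psi_{i,r})\in H_-\otimes H\otimes H_+$. Since $\tau$ preserves $\B$, Lemma \ref{lem:iHopf} gives $\Delta(\hat\psi_{i,r})\in\Ui\otimes\B$.

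The same formulas give
\[
\Delta(\theta_{i,r})=\theta_{i,r}\otimes1+\sum_{s=0}^r k_ik_\delta^{s}\psi_{i,r-s}\otimes\theta_{i,s}+\cdots,
\]
where the omitted terms have weights $(-\gamma,\alpha_i+\gamma)$ with $\gamma>0$. So in $\Delta^{(2)}(\theta_{i,r})-\theta_{i,r}\otimes1\otimes1$ the first factors have weight $\le0$ and the third factors have weight $\ge0$. The part in which both weights vanish is $\sum_s k_ik_\delta^s\psi_{i,r-s}\otimes\theta_{i,s}\otimes1$. As $k_\delta^-=1$, Lemma \ref{lem:iHopf} gives \eqref{eq:Db}.

\emph{Case} (R). By \eqref{eq:HL}, we only have to show that $x=(\zeta\otimes\id)\Delta(y)$ lies in $\B$ when $y$ is a coefficient of $\Theta_i(u)$ and $\zeta$ is a linear form. Coassociativity gives $\Delta(x)\in\U\otimes\U_{\ge0}$. We show that every weight vector $x$ with this property lies in $\B$.

The symbol of $x$ in $\operatorname{gr}\U=U(\fg[z])$ has the same property. Identify this coalgebra with $S(\fg[z])$. Then all iterated partial derivatives of the symbol have weight $\ge0$. If one of its monomials contained a negative root vector, differentiating by the other factors would give a nonzero element of negative weight. So $x$ has the same symbol as an element of $\B$. Since $\Delta(\B)\subset\U\otimes\U_{\ge0}$, we may subtract this element and use induction on the filtration degree.
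\end{proof}

\subsection{Currents on modules}

We need three relations of the Drinfeld presentation; see \cite[\S2.5]{LP26} and \cite{LWZ25,LZ26}. The first says that the coefficients of all $\Theta_i(u)$ commute. To state the second, define $\sfb_i[P]$, linear in $P\in\C[\Gamma]$, by $\sfb_i[t^r]=(-1)^{r+1}b_{\tau i,r}$ in case (R) and $\sfb_i[t^{-r}]=-\nu_iB_{i,r}$ in case (T). Then
\begin{equation}\label{eq:Thetab}
\Theta_k(u)\,\sfb_i[P]=\sfb_i\big[P(t)\,(\ba_{i,t})_k(u)\big]\,\Theta_k(u).
\end{equation}
For the third let $j=\tau i$ and $\sfd=\sfd_{ij}$. In case (T), with $B_i(w)=\sum_{r\in\mathbb Z}B_{i,r}w^r$ and $\delta(z)=\sum_{r\in\mathbb Z}z^r$, it reads
\begin{multline}\label{eq:bbT}
\sfd(w,z)B_j(z)B_i(w)+\sfd(z,w)B_i(w)B_j(z)\\
=\nu_i^{-2}\delta(zw)\big(\sfd(w,z)\Theta_i(w)+\sfd(z,w)\Theta_j(z)\big).
\end{multline}
The right side is the contraction term of the iHopf product. In case (R) the relation is
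\begin{multline}\label{eq:bbR}
[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]\\
=\tfrac12(\alpha_i,\alpha_j)(b_{i,r}b_{j,s}+b_{j,s}b_{i,r})-2(-1)^rh_{j,r+s+1}.
\end{multline}
We write $\Theta$ for the family $(\Theta_k(u))_{k\in I}$, and multiply it by $\ell$-weights componentwise.

\begin{lemma}\label{lem:currents}
Let $M$ be a $\Ui$-module, $s\in\Gamma$ and $j=\tau i$.
\begin{enumerate}
\item The currents $\sfb_i(u)$ and $\Theta_i(u)$ act on $M$ by rational functions.
\item Let $L\subset M$ be $\Theta$-stable. If $\sfb_i(u)|_L$ has a pole at $s$ with leading coefficient $X$, then $\Theta X=\ba_{i,s}X\Theta$ on $L$.
\item Let $m\in M$ and $\sfd_{ij}(s,\bar s)\ne0$. Suppose that $\sfb_j(u)m$ is regular at $\bar s$, and that $\sfb_i(u)m$ and $\Theta_i(u)m$ have at most simple poles at $s$. Then $\sfb_j(z)\Res_{u=s}\sfb_i(u)m$ has at most a simple pole at $z=\bar s$, with residue $-\Res_{u=s}\Theta_i(u)m$.
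\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:Thetab}, the kernel of $P\mapsto\sfb_i[P]|_M$ is stable under multiplication by a nonconstant function. It has finite codimension, so it contains a nonzero ideal. Hence $\sfb_i(u)$ is rational and
\[
\sfb_i[P]=\sum_{s\in\Gamma}\Res_{u=s}P(u)\sfb_i(u).
\]
In case (R), \eqref{eq:bbR} with $r=0$ shows that $\Theta_i(u)$ is rational. In case (T), the coefficient of $z^0$ in \eqref{eq:bbT} is killed by a nonzero polynomial in $w$. So $\sfd(w,\bar w)\Theta_i(w)$ and $-\sfd(\bar w,w)\Theta_j(\bar w)$ are the expansions at $0$ and $\infty$ of one rational function.

(2) Let $k$ be the order of the pole. Apply \eqref{eq:Thetab} to a $P$ that vanishes to order exactly $k-1$ at $s$ and to high order at the other poles.

(3) By the proof of (1), both \eqref{eq:bbT} and \eqref{eq:bbR} say that, for all $P\in\C[\Gamma^2]$,
\begin{multline*}
\sum\Res_z\Res_wP(z,w)\big(\sfd(w,z)\sfb_j(z)\sfb_i(w)+\sfd(z,w)\sfb_i(w)\sfb_j(z)\big)\\
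=-\sum\Res_wP(\bar w,w)\,\sfd(w,\bar w)\,\Theta_i(w).
\end{multline*}
As $P$ is arbitrary, the contributions of the point $(z,w)=(\bar s,s)$ to the two sides agree. On $m$, the second summand on the left does not contribute at this point. What remains is the assertion.
\end{proof}

Parts (1) and (2) also hold for $\U$-modules, where they are standard, after the substitution
\begin{equation}\label{eq:subst}
(\Theta,\ \sfb_i,\ \ba_{i,s},\ \widetilde\mu)\ \longmapsto\ (\phi,\ \sfx_i,\ \bg_{i,s}^{-1},\ \mu).
\end{equation}
This substitution turns Proposition \ref{prop:coaction} into \eqref{eq:cop}.

\section{Off-shell overlaps}\label{sec:off}

In this section we obtain the functions $Z(A)$ and the Bethe vectors from one eigenvector problem. We then prove the sum formula and compute the residues of $Z(A)$.

\subsection{An auxiliary module}\label{subsec:aux}

Fix $N=\{1,\dots,n\}$ and colours $i_a\in I$. For $t\in\Gamma^N$ write $g(a,b)=g_{i_ai_b}(t_a,t_b)$. Let $\Omega\subset\Gamma^N$ be the open set on which $g(a,b)\neq0,\infty$ for all $a\ne b$. Put
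\[
f(a,b)=\begin{cases}1&\text{if }a<b,\\ g(b,a)&\text{if }a>b,\end{cases}
\qquad\text{so that}\qquad \frac{f(a,b)}{f(b,a)}=g(a,b)^{-1}.
\]
For disjoint $B,C\subset N$ and an $\ell$-weight $\mu$, put
\[
f(B,C)=\prod_{a\in B,\,b\in C}f(a,b),\qquad \mu(C)=\prod_{a\in C}\mu_{i_a}(t_a),\qquad \ba_C=\prod_{a\in C}\ba_{i_a,t_a}.
\]
Let $\E_N$ have the basis $|A\rangle$, $A\subset N$, and set
\[
\phi_i(u)|A\rangle=\prod_{a\in A}g_{i,i_a}(u,t_a)^{-1}|A\rangle,\qquad
x^+_{i,r}|A\rangle=\sum_{a\in A,\ i_a=i}t_a^r\,f(a,A\setminus a)\,|A\setminus a\rangle .
\]

An $\ell$-weight $\mu$ is a character of $\B$ vanishing on $\B_{>0}$. The map $(\id\otimes\mu)\Delta$ is an automorphism of $\B$, which fixes $E_i$ and multiplies $\phi_i$ by $\mu_i$. We write $\E^\mu$ for the pull-back of a $\B$-module $\E$ under it.

For generic $t$, a twist of $\E_N$ is the span of the products of the top two vectors in a Drinfeld tensor product \cite{GTL17} of $n$ fundamental modules. By continuity, $\E_N$ is a $\B$-module for all $t\in\Omega$.

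\subsection{Eigenvectors of $\Theta$}\label{subsec:eig}

Let $M$ be a $\Ui$-module. By \eqref{eq:DTheta}, the commuting family $\Theta$ acts on $M\otimes\E$ for every $\B$-module $\E$. Coassociativity gives
\[
(\id\otimes\id\otimes\mu)(\id\otimes\Delta)\Delta(\Theta)=(\Delta\otimes\mu)\Delta(\Theta)=\widetilde\mu\,\Delta(\Theta).
\]
Thus \emph{twisting $\E$ by $\mu$ multiplies $\Theta$ by the scalar $\widetilde\mu$}.

On $M\otimes\E_N$ the family $\Theta$ maps $M\otimes|A\rangle$ into $\bigoplus_{B\subset A}M\otimes|B\rangle$. Its blocks $\Theta_{B,A}$ are regular on $\Omega$, and its diagonal blocks are $\Theta_A=\ba_A\Theta|_M$. By \emph{spectrum} we mean the set of joint eigenvalues. Triangularity implies the following.
\begin{itemize}
\item[$(*)$] Let $\Theta'$ be a commuting family on a space $L$, and let $X:L\to M\otimes\E_N$ be nonzero with $\Theta X=X\Theta'$. Let $B$ be maximal among the sets with component $X_B\ne0$. Then $\Theta_BX_B=X_B\Theta'$, so the spectra of $\Theta_B$ and $\Theta'$ meet.
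\end{itemize}

Call a hypersurface $\cH\subset\Omega$ \emph{special} if it is given by $t_a=s$, or by $t_b=\bar t_a$ with $a\ne b$ and $i_b=\tau i_a$. Its \emph{support} is $\{a\}$ or $\{a,b\}$, respectively.

\begin{lemma}\label{lem:resonance}
Let $B\subsetneq A$. The set of $t$ at which the spectra of $\Theta_B$ and $\Theta_A$ meet is a proper closed subset of $\Omega$. Every irreducible hypersurface in it is special with support $A\setminus B$.
\end{lemma}

\begin{proof}
Let $C=A\setminus B$. The spectra meet exactly when $\ba_C$ is one of the finitely many ratios of eigenvalues of $\Theta|_M$, which is a closed condition. By the independence of the $\bg_{i,s}$, the divisor $\sum_{a\in C}\big([i_a,t_a]-[\tau i_a,\bar t_a]\big)$ then belongs to a fixed finite set. Each $[i_a,t_a]$ either survives in this divisor or cancels. So every $a\in C$ occurs in one of finitely many equations of special hypersurfaces supported in $C$, and $t$ satisfies this equation. At the generic point of a hypersurface only one such equation can hold.
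\end{proof}

Hence, for generic $t$, there is a unique operator $J=J_M$ on $M\otimes\E_N$ whose columns $J_A=J|_{M\otimes|A\rangle}$ satisfy
\[
J_A(m)=\sum_{B\subset A}J_{B,A}m\otimes|B\rangle,\qquad J_{A,A}=1,\qquad \Theta J_A=J_A\Theta_A .
\]
Its blocks are determined recursively by
\[
\Theta_BJ_{B,A}-J_{B,A}\Theta_A=-\sum_{B\subsetneq C\subset A}\Theta_{B,C}J_{C,A}.
\]
If the spectra of $\Theta_B$ and $\Theta_A$ are disjoint at a point, some linear combination of the coefficients of $\Theta$ separates them. The corresponding equation can then be solved for $J_{B,A}$ near that point. So $J_A$ is rational, and it is regular outside the sets in Lemma \ref{lem:resonance}.

By $(*)$, the operator $J$ commutes with homomorphisms of $\Ui$-modules. It is unchanged when $\E_N$ is twisted. We put
\[
Z(A)=Z_M(A)=J_{\emptyset,A}\in\End(M).
\]
This function depends only on the $t_a$ with $a\in A$.

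\begin{lemma}\label{lem:blocks}
We have $J_{B,A}=f(A\setminus B,B)\,Z(A\setminus B)$.
\end{lemma}

\begin{proof}
The vectors $|C\rangle$ with $B\subset C\subset A$ span a subquotient of $\E_N$. The map $|D\rangle\mapsto f(D,B)^{-1}|B\cup D\rangle$ identifies a twist of $\E_{A\setminus B}$ with it. Now use the uniqueness of $J$.
\end{proof}

Fix $a\in N$ and put $i=i_a$. Let $W$ be the $i$-th fundamental $\U$-module whose highest $\ell$-weight $\mu$ has its pole at $t_a$. Thus $\mu_k=1$ for $k\neq i$, and $\mu_i$ has one simple pole, with residue $\kappa\ne0$. Let $v_0$ be a highest vector, and let $v_1$ be the vector of weight $\operatorname{wt}(v_0)-\alpha_i$ with $E_iv_1=v_0$. By \eqref{eq:E},
\[
\sfx_i(u)v_0=(\mu_i(u)-\mu_i(\infty))v_1 .
\]
So $v_1$ has $\ell$-weight $\mu\,\bg_{i,t_a}^{-1}$, and $v_0,v_1$ span a copy of $\E_{\{a\}}^\mu$.

\begin{lemma}\label{lem:one}
We have $Z(\{a\})=\sfb_i(t_a)$. For generic $t_a$, the following holds in $M\otimes W$:
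\begin{equation}\label{eq:resone}
\Res_{u=t_a}\sfb_i(u)(m\otimes v_0)=\kappa\,J(m\otimes v_1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Db},
\[
\sfb_i(u)(m\otimes v_0)=(\mu_i(u)-\mu_i(\infty))\,m\otimes v_1+\mu_i(u)\,\sfb_i(u)m\otimes v_0 .
\]
For generic $t_a$ the pole at $u=t_a$ is simple, with residue $\kappa X(m)$, where $X(m)=m\otimes v_1+\sfb_i(t_a)m\otimes v_0$. Lemma \ref{lem:currents}(2) with $L=M\otimes v_0$ gives $\Theta X=\widetilde\mu\,\ba_{i,t_a}X\Theta$. Hence $X=J_{\{a\}}$.
\end{proof}

\subsection{Bethe vectors}

After the substitution \eqref{eq:subst}, everything in \S\ref{subsec:eig} holds for a $\U$-module $V$ in place of $M$. Only hypersurfaces $t_a=s$ then occur in Lemma \ref{lem:resonance}. In case (T), the operator $J_V$ also intertwines the series $\phi_i(\bar u)$ with their diagonal parts, because they are triangular and commute with the $\phi_k(u)$.

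\begin{definition}
Let $v\in V$ be a singular vector of $\ell$-weight $\lambda$, that is, $\B$ acts on $v$ by the character $\lambda$. Put $\bw(A)=Z_V(A)v$. The \emph{off-shell Bethe vector} is $\bw(t)=\bw(N)$.
\end{definition}

A different numbering of the roots rescales the basis of $\E_N$. It multiplies $\bw(t)$ by a function invertible on $\Omega$.

\begin{lemma}\label{lem:Drinfeld}
On the $\B$-module $V\otimes\E_N$ we have
\[
J_V^{-1}E_iJ_V\,(y\otimes|A\rangle)=E_iy\otimes|A\rangle+\sum_{a\in A,\ i_a=i}f(a,A\setminus a)\,\phi_i(t_a)y\otimes|A\setminus a\rangle .
\]
\end{lemma}

\begin{proof}
The diagonal blocks of $J_V^{-1}E_iJ_V$ equal $E_i$. By Lemmas \ref{lem:blocks} and \ref{lem:one} and by \eqref{eq:E}, its block $(A\setminus a,A)$ is
\[
f(a,A\setminus a)\big(\delta_{i,i_a}K_i+[E_i,\sfx_{i_a}(t_a)]\big)=\delta_{i,i_a}f(a,A\setminus a)\,\phi_i(t_a).
\]
Let $|A\setminus B|\ge2$. The eigenvalues of $\phi$ on the blocks $B$ and $A$ differ by $\prod_{a\in A\setminus B}\bg_{i_a,t_a}$ times a ratio of two $\ell$-weights of $V$. For generic $t$ this is not of the form $\bg_{i,s}$. So the block $(B,A)$ vanishes by (S).
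\end{proof}

\begin{remark}
Thus $J_V$ is the unipotent intertwiner from the Drinfeld tensor product to the ordinary one. This intertwiner is known to be given by a triangular factor of the universal $R$-matrix \cite{KT94,EKP07,GTLW21}, and \S\ref{subsec:eig} is modelled on its construction in \cite{GTLW21}. So $\bw(t)$ is a matrix coefficient of that factor. Up to normalization it is the usual weight function; see \cite{EKP07,FKPR09} for its relation to the nested Bethe ansatz.
\end{remark}

\subsection{The sum formula}

\begin{proposition}\label{prop:cocycle}
Let $N=N'\sqcup N''$, with $N'$ preceding $N''$. Let $V$ be a $\U$-module containing $\E^\mu_{N'}$ as a $\B$-submodule. For generic $t$ and $m\in M$,
\begin{multline*}
Z_{M\otimes V}(N'')\,J_M(m\otimes|N'\rangle)\\
=\sum_{B'\subset N',\ B''\subset N''}\mu(N''\setminus B'')\,(J_M)_{B'\cup B'',N}\,m\otimes Z_V(B'')|B'\rangle .
\end{multline*}
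\end{proposition}

\begin{proof}
For $b\in N'$ and $a\in N''$ we have $f(b,a)=1$ and $f(a,b)=g(a,b)^{-1}$. So by Lemma \ref{lem:Drinfeld} the map
\[
\iota:\E_N^\mu\to V\otimes\E_{N''},\qquad |B'\cup B''\rangle\mapsto\mu(N''\setminus B'')\,J_V(|B'\rangle\otimes|B''\rangle),
\]
is a homomorphism of $\B$-modules. Consider the two maps $M\to M\otimes V\otimes\E_{N''}$ given by
\[
m\mapsto(1\otimes\iota)J_M(m\otimes|N\rangle),\qquad m\mapsto J_{M\otimes V}\big(J_M(m\otimes|N'\rangle)\otimes|N''\rangle\big).
\]
By coassociativity, both intertwine $\widetilde\mu\,\ba_N\Theta|_M$ with $\Theta$. Their components along $|N''\rangle$ agree, because $J_{B'\cup N'',N}=J_{B',N'}$ by Lemma \ref{lem:blocks}. When the $t_a$, $a\in N''$, are generic, $(*)$ for the module $M\otimes V$ shows that the two maps are equal. Compare their components along $|\emptyset\rangle$.
\end{proof}

For $\End(M)$-valued functions on the subsets of $N$, define
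\[
(X\star Y)(A)=\sum_{A=B\sqcup C}f(C,B)\,X(B)Y(C).
\]
This product is associative, with unit $\mathbf 1(A)=\delta_{A,\emptyset}$. Given scalars $y_a$, put $y(A)=\prod_{a\in A}y_a$ and $(yX)(A)=y(A)X(A)$. The map $X\mapsto yX$ is an automorphism for $\star$. Since $Z(\emptyset)=1$, the function $Z$ has a two-sided $\star$-inverse, which we denote by $Z^\vee$.

From now on, $\Phi:M\otimes V\to M$ is a homomorphism of $\Ui$-modules and $v\in V$ is singular of $\ell$-weight $\lambda$. We put
\[
S(A)=\Phi(-\otimes\bw(A)),\qquad \beta=S(\emptyset).
\]

\begin{theorem}\label{thm:sum}
We have $S\star\lambda Z=Z\beta$. Equivalently,
\[
S(A)=\sum_{A=B\sqcup C}f(C,B)\,\lambda(C)\,Z(B)\,\beta\,Z^\vee(C).
\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:cocycle} with $N'=\emptyset$ and $N''=A$, together with Lemma \ref{lem:blocks}, gives
\[
Z_{M\otimes V}(A)(m\otimes v)=\sum_{A=B\sqcup C}f(C,B)\,\lambda(C)\,Z(C)m\otimes\bw(B).
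\]
Apply $\Phi$ and use $\Phi Z_{M\otimes V}(A)=Z_M(A)\Phi$. For the second form, multiply by $\lambda Z^\vee$ on the right.
\end{proof}

\subsection{Poles and residues}

The contraction term enters through the next lemma.

\begin{lemma}\label{lem:two}
Let $a<b$ and $i_b=\tau i_a$. Then $Z(\{a,b\})$ has at most a simple pole along $t_b=\bar t_a$, and its residue in $t_b$ is $-\Theta_{i_a}(t_a)$.
\end{lemma}

\begin{proof}
Put $i=i_a$ and $j=i_b$. Fix a generic $t_a$, and let $W,\mu,\kappa,v_0,v_1$ be as in Lemma \ref{lem:one}. Apply Proposition \ref{prop:cocycle} with $V=W$, $N'=\{a\}$ and $N''=\{b\}$, and take the coefficient $v_0^*$ of $v_0$. Since $Z_W(\{b\})=\sfx_j(t_b)$ lowers weights, only $B'=B''=\emptyset$ contributes. By Lemma \ref{lem:one} for $M\otimes W$ and by \eqref{eq:resone}, we obtain
\[
\kappa\,\mu_j(t_b)\,Z(\{a,b\})m=v_0^*\Big(\sfb_j(t_b)\Res_{u=t_a}\sfb_i(u)(m\otimes v_0)\Big).
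\]
By Proposition \ref{prop:coaction}, $\sfb_j(u)(m\otimes v_0)$ is regular at $\bar t_a$, and
\[
\Theta_i(u)(m\otimes v_0)=\mu_i(u)\mu_j(\bar u)\,\Theta_i(u)m\otimes v_0 .
\]
So Lemma \ref{lem:currents}(3) applies to $m\otimes v_0$ with $s=t_a$. It shows that $\kappa\,\mu_j(t_b)Z(\{a,b\})m$ has at most a simple pole at $t_b=\bar t_a$, with residue $-\kappa\,\mu_j(\bar t_a)\Theta_i(t_a)m$.
\end{proof}

\begin{theorem}\label{thm:poles}
Let $L\subset M$ be $\Theta$-stable.
\begin{enumerate}
\item Every polar hypersurface $\cH\subset\Omega$ of $Z(A)|_L$ is special, with support $p\subset A$. The order of the pole is at most that of $Z(p)|_L$.
\item Let $\cH$ be special with support $p\subset A$. If $Z(p)$ has at most a simple pole along $\cH$, with residue $\rho_p$, then
\[
\Res_{\cH}Z(A)=f(p,A\setminus p)\,Z(A\setminus p)\,\rho_p .
\]
\end{enumerate}
Here $Z(\{a\})=\sfb_{i_a}(t_a)$, and for $p=\{a<b\}$ the hypothesis of {\rm(2)} holds with $\rho_p=-\Theta_{i_a}(t_a)$. Part {\rm(1)} also holds for $\U$-modules, where only $|p|=1$ occurs.
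\end{theorem}

\begin{proof}
Suppose that the column $J_A|_L$ has a pole of order $k\ge1$ along $\cH$. By Lemma \ref{lem:resonance}, $\cH$ is special with support $p\subset A$. Let $\epsilon$ be a local equation of $\cH$, and let $X$ be the value of $\epsilon^kJ_A|_L$ at the generic point of $\cH$. Then $X\ne0$, $X_A=0$ and $\Theta X=X\Theta_A$.

By $(*)$ and Lemma \ref{lem:resonance}, the only maximal set with nonzero component is $B=A\setminus p$. By Lemma \ref{lem:blocks},
\[
X_B=f(p,B)\,\big(\epsilon^kZ(p)|_L\big)\big|_{\cH}.
\]
So $Z(p)|_L$ has a pole of order $k$, which proves (1).

The column $J_B$ is regular along $\cH$, and $\Theta_BX_B=X_B\Theta_A$ by $(*)$. Therefore $X-J_BX_B$ also intertwines $\Theta_A$ with $\Theta$. Its components at $A$ and $B$ vanish, so it is zero by the same argument. Its component at $\emptyset$ gives (2). If $J_A$ has no pole along $\cH$, both sides of (2) vanish.

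The values of $Z(\{a\})$ and $\rho_p$ are given by Lemmas \ref{lem:one} and \ref{lem:two}. The proof of (1) is unchanged for $\U$-modules.
\end{proof}

\section{On-shell overlaps}\label{sec:on}

In this section we evaluate the sum formula at a solution of the Bethe equations. At a symmetric solution its terms are singular, and the determinant arises from the cancellation of their poles.

\subsection{The overlap formula}

The Bethe equations are $e_a(t)=1$ for $a\in N$, where
\[
e_a(t)=\lambda_{i_a}(t_a)\prod_{b\ne a}g(a,b)^{-1}.
\]
By \eqref{eq:g}, for $N=B\sqcup C$ we have
\begin{equation}\label{eq:e}
e(C)=\lambda(C)\,f(C,B)/f(B,C).
\end{equation}
Let $\sigma(i,s)=(\tau i,\bar s)$. A root $a$ is \emph{fixed} if $\sigma(i_a,t_a)=(i_a,t_a)$.

\begin{definition}\label{def:adm}
A solution $t$ is \emph{admissible} if:
\begin{enumerate}
\item $t\in\Omega$ and the pairs $(i_a,t_a)$ are distinct;
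\item for every $a$, the vector $\sfx_{i_a}(u)v$ is regular at $t_a$;
\item on $M$, the current $\sfb_{i_a}(u)$ is regular at $t_a$ if $a$ is not fixed, and has at most a simple pole there if $a$ is fixed.
\end{enumerate}
\end{definition}

Let $t^0$ be admissible. Theorem \ref{thm:poles}(1) with $L=\C v$ shows that all $\bw(A)$, and hence all $S(A)$, are regular at $t^0$. By \eqref{eq:E}, $\lambda_{i_a}$ is regular at $t_a^0$.

We use local coordinates $z_a$, with $t_a=t_a^0+z_a$ in case (R) and $t_a=t^0_a\exp z_a$ in case (T). The \emph{Gaudin matrix} is
\[
G_{ab}=\frac{\partial\log e_a}{\partial z_b}\Big|_{z=0}.
\]
Let $\cP$ be the set of those $p\subset N$ for which $\{(i_a,t^0_a)\mid a\in p\}$ is an orbit of $\sigma$. These sets are disjoint, and they cover $N$ exactly when $t^0$ is symmetric. Put $\epsilon_p=\sum_{a\in p}z_a$.

Suppose that $t^0$ is symmetric and $\widetilde\lambda=1$. Then $\sigma$ permutes $N$. By \eqref{eq:g}, the point $t'$ with $t'_{\sigma a}=\bar t_a$ satisfies $e_{\sigma a}(t')=e_a(t)^{-1}$. Differentiating gives $G_{\sigma a,\sigma b}=G_{ab}$. So we can define
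\[
G^+_{pp'}=\sum_{a\in p}G_{ab}\qquad(p,p'\in\cP,\ b\in p').
\]
We have $\det G=\det G^+\det G^-$, where $G^-$ is the restriction of $G$ to the vectors that change sign under $\sigma$. The linear part of $\log e(p)$ is
\begin{equation}\label{eq:ell}
\ell_p=\sum_{p'\in\cP}G^+_{pp'}\epsilon_{p'}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $t^0$ be an admissible solution of the Bethe equations.
\begin{enumerate}
\item If $t^0$ is not symmetric or $\widetilde\lambda\ne1$, then $\langle\Phi\mid\bw(t^0)\rangle=0$.
\item Otherwise, number the roots so that the orbits $p_1<\dots<p_k$ are intervals, and define $\sfF_p$ by \eqref{eq:F} at $t^0$. Then
\[
\langle\Phi\mid\bw(t^0)\rangle=\Tr_M\big(\beta\,\sfF_{p_k}\cdots\sfF_{p_1}\big)\det G^+ .
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of the overlap formula}

Introduce independent variables $y_a=\exp\eta_a$. Put $\eta_p=\sum_{a\in p}\eta_a$ and
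\[
\Psi=(yZ^\vee)\star Z .
\]
Note that $\Psi=\mathbf 1$ at $\eta=0$. Theorem \ref{thm:sum}, the cyclicity of the trace and \eqref{eq:e} give
\begin{equation}\label{eq:trace}
\Tr S(N)=\Tr\big(\beta\,\Psi(N)\big)\big|_{y_a=e_a(t)}.
\end{equation}

By Theorem \ref{thm:poles} and admissibility, the only poles of $Z(A)$ near $t^0$ are simple poles along $\epsilon_p=0$, for $p\in\cP$ contained in $A$. The same holds for $Z^\vee(A)$ and $\Psi(A)$, since they are sums of products of values of $Z$ on disjoint subsets of $A$.

Write $\Res_p$ for multiplication by $\epsilon_p$ followed by restriction to $\epsilon_p=0$. It satisfies the Leibniz rule for $\star$, because at most one of two disjoint sets contains $p$. The residue $\rho_p=\Res_pZ(p)$ is regular at $t^0$, where it equals $-\sfF_p$. We view $\rho_p$ as a function on subsets supported at $p$.

Theorem \ref{thm:poles}(2) now reads $\Res_pZ=Z\star\rho_p$. From $Z^\vee\star Z=\mathbf 1$ we get $\Res_pZ^\vee=-\rho_p\star Z^\vee$. Therefore
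\begin{equation}\label{eq:resPsi}
\Res_p\Psi=\Psi\star\rho_p-y(p)\,\rho_p\star\Psi .
\end{equation}

\begin{lemma}\label{lem:comm}
Let $p\ne p'$ be in $\cP$.
\begin{enumerate}
\item On $\epsilon_p=\epsilon_{p'}=0$ we have $\rho_p\star\rho_{p'}=\rho_{p'}\star\rho_p$.
\item On $\epsilon_p=0$, every function $X$ satisfies
\[
\Tr\big(\beta\,(X\star\rho_p)(N)\big)=e(p)\Tr\big(\beta\,(\rho_p\star X)(N)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both sides are supported at $p\cup p'$, where they equal $\Res_p\Res_{p'}Z(p\cup p')$.

(2) Apply $\Res_p$ to $(S\star\lambda Z)(p)=Z(p)\beta$. As $S$ is regular, this gives $\rho_p\beta=\lambda(p)\beta\rho_p$. With $B=N\setminus p$, the left side of (2) is therefore
\[
f(p,B)\Tr\big(\rho_p\beta X(B)\big)=\lambda(p)f(p,B)\Tr\big(\beta\rho_pX(B)\big).
\]
Since $(\rho_p\star X)(N)=f(B,p)\rho_pX(B)$, the claim follows from \eqref{eq:e}.
\end{proof}

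For $Q\subset\cP$ we work on the subspace where $\epsilon_p=0$ for all $p\in Q$. Let $\rho_Q$ be the $\star$-product of the $\rho_p$, $p\in Q$, and put
\[
P_Q=\Big(\prod_{p\in\cP\setminus Q}\epsilon_p\Big)\Tr\big(\beta\,(\rho_Q\star\Psi)(N)\big).
\]
This function of $(z,\eta)$ is holomorphic at the origin. By \eqref{eq:resPsi} and Lemma \ref{lem:comm},
\begin{equation}\label{eq:rec}
P_Q|_{\epsilon_p=0}=\big(e(p)-y(p)\big)\,P_{Q\cup\{p\}}\qquad(p\in\cP\setminus Q).
\end{equation}
Since $\Psi=\mathbf 1$ at $\eta=0$, we also have
\begin{equation}\label{eq:vanish}
P_Q|_{\eta=0}=0\quad\text{unless the members of $Q$ cover $N$.}
\end{equation}
Let $c$ be the value of $P_\cP$ at the origin.

\begin{lemma}\label{lem:c}
In case {\rm(1)} of Theorem \ref{thm:main} we have $c=0$. In case {\rm(2)} we have $c=(-1)^k\Tr(\beta\,\sfF_{p_k}\cdots\sfF_{p_1})$.
\end{lemma}

\begin{proof}
If $t^0$ is not symmetric, use \eqref{eq:vanish}. If it is symmetric, $c$ is a multiple of $\Tr(\beta F)$, where $F$ is a product of the $\sfF_p$. Each $\sfF_p$ commutes with $\Theta$. For a fixed root this follows from Lemma \ref{lem:currents}(2), since then $\ba_{i_a,t^0_a}=1$. By \eqref{eq:DTheta} we have $\Theta\beta=\widetilde\lambda\,\beta\Theta$. Conjugating by $\Theta_i(u)$ gives $\Tr(\beta F)=\widetilde\lambda_i(u)\Tr(\beta F)$. So $c=0$ if $\widetilde\lambda\ne1$.

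In case (2), all factors $f$ in $(\rho_{p_k}\star\dots\star\rho_{p_1})(N)$ equal $1$, which gives the formula.
\end{proof}

In case (1) put $D_Q=0$. In case (2) put
\[
D_Q=\det\big(\delta_{pp'}(\ell_p-\eta_p)-G^+_{pp'}\epsilon_{p'}\big)_{p,p'\in\cP\setminus Q},
\]
again on the subspace where $\epsilon_p=0$ for $p\in Q$. This polynomial is homogeneous of degree $|\cP\setminus Q|$.

\begin{lemma}\label{lem:leading}
The difference $P_Q-cD_Q$ vanishes at the origin to order at least $|\cP\setminus Q|+1$.
\end{lemma}

\begin{proof}
We use induction on $r=|\cP\setminus Q|$. The case $r=0$ follows from the definition of $c$ and Lemma \ref{lem:c}. Let $r\ge1$, and let $R$ be the Taylor polynomial of degree $r$ of $P_Q-cD_Q$.

Let $p\in\cP\setminus Q$. The factor $e(p)-y(p)$ in \eqref{eq:rec} vanishes at the origin by the Bethe equations. In case (2) its linear part is $\ell_p-\eta_p$, and expansion along the column $p$ gives
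\[
D_Q|_{\epsilon_p=0}=(\ell_p-\eta_p)\,D_{Q\cup\{p\}}.
\]
In both cases, \eqref{eq:rec} and the induction hypothesis show that $R$ vanishes on $\epsilon_p=0$. So $R$ is divisible by $r$ independent linear forms, and $R=c'\prod_{p\notin Q}\epsilon_p$ for a constant $c'$.

Now set $\eta=0$. Then $P_Q=0$ by \eqref{eq:vanish}. Also $D_Q=0$, because in case (2) each row of the matrix has sum zero by \eqref{eq:ell}. Hence $c'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:trace},
\[
\Big(\prod_{p\in\cP}\epsilon_p\Big)\Tr S(N)=P_\emptyset\big|_{\eta_a=\log e_a(t)} .
\]
The functions $\log e_a$ vanish at $z=0$. Compare the terms of degree $|\cP|$ in $z$. As $S(N)$ is regular at $t^0$, the left side gives $\langle\Phi\mid\bw(t^0)\rangle\prod_p\epsilon_p$. By Lemma \ref{lem:leading}, the right side gives $0$ in case (1). In case (2) it gives
\[
c\,D_\emptyset|_{\eta_p=\ell_p}=(-1)^kc\,\det G^+\prod_{p\in\cP}\epsilon_p .
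\]
Lemma \ref{lem:c} completes the proof.
\end{proof}

\subsection{The prefactor}

Let $M=\bigoplus_\gamma M_\gamma$ be the decomposition into generalized eigenspaces of $\Theta$. The dimensions of the $M_\gamma$ form the boundary $q$-character of $M$ in the sense of \cite{LiP26}.

\begin{corollary}\label{cor:char}
In Theorem \ref{thm:main}{\rm(2)}, suppose that no root is fixed. Then
\[
\langle\Phi\mid\bw(t^0)\rangle=\Big(\sum_\gamma\Tr(\beta|_{M_\gamma})\prod_{\{a<b\}\in\cP}\gamma_{i_a}(t^0_a)\Big)\det G^+ .
\]
\end{corollary}

\begin{proof}
Since $\widetilde\lambda=1$, the operator $\beta$ commutes with $\Theta$. Triangularize them simultaneously.
\end{proof}

\begin{remark}\label{rem:norm}
Formula \eqref{eq:conj} is normalized by the square root of Gaudin's expression $\det G\prod_{a\ne b}f(a,b)$, up to a constant; cf.\ \cite[\S2]{Go25}. By \eqref{eq:g}, the factors $f$ linking two different pairs cancel. So dividing Corollary \ref{cor:char} by this square root gives \eqref{eq:conj}, with the one-particle functions $\gamma_i(u)\,g_{i,\tau i}(u,\bar u)^{-1/2}$. We neither use nor prove any statement about the norm itself.
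\end{remark}

\begin{example}
Let $\tau=\id$ and let $M$ be the trivial module, so that $\Phi$ is a $\Ui$-invariant linear form on $V$. The value of $\Theta_i(u)$ is found by applying the counit to \cite[Theorem C]{Lu25} and \cite[Theorem B]{LP26}. For every simple $\fg$, Corollary \ref{cor:char} becomes
\begin{align*}
\Phi(\bw(t))&=\Phi(v)\,\det G^+\prod_{\{a<b\}\in\cP}\frac{2t_a}{2t_a-d_{i_a}}&&\text{in case (R)},\\
\Phi(\bw(t))&=\Phi(v)\,\det G^+\prod_{\{a<b\}\in\cP}\frac{\nu_{i_a}\varsigma_{i_a}(1-t_a^2)}{1-q^{-2d_{i_a}}t_a^2}&&\text{in case (T)}.
\end{align*}
\end{example}

\end{document}
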